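\documentclass[11pt]{article}
\usepackage[margin=0.75in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\hR}{\hat{\mathcal{R}}}
\newcommand{\pa}{\partial}

\title{Classification of the Hamiltonian structures and conserved quantities of the Yajima--Oikawa--Newell system}
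\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the Hamiltonian structures of the Yajima--Oikawa--Newell (YON) system that are given by rational pseudodifferential operators, with no assumption of homogeneity, polynomiality, phase invariance or bounded order. The classification holds in every gauge $S=\exp(-\ii\gamma\pa_x^{-1}L)\,q$. For $(\alpha,\beta)\neq(0,0)$, the structures are exactly the operators $f(\RR)\PP_\gamma$, where $\RR$ is the recursion operator, $\PP_\gamma$ is an explicit operator and $f$ is a rational function. A local structure exists if and only if $\gamma=\alpha$ or $\gamma=-3\alpha$, and it is then unique up to a constant. This extends the recent no-go theorem of Caso-Huerta from a finite-dimensional family of candidates to all local operators, and corrects the assertion that $\gamma=-3\alpha$ is the only local gauge. For $\alpha\neq0$, the weakly nonlocal structures are those with $f$ polynomial, and the system is not locally bi-Hamiltonian even in gauge-invariant variables. We also show that there is no rational Hamiltonian structure at $\alpha=\beta=0$, and that, for $\alpha\neq0$, the two Lenard--Magri families span all the autonomous conserved densities analytic at the origin.
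\end{abstract}

\section{Introduction}
A packet of short waves can exchange energy resonantly with a long wave travelling at its group velocity. The integrable models of this process found by Yajima and Oikawa (YO) \cite{YO} and by Newell \cite{Newell} are the cases $\alpha=0$ and $\beta=0$ of the Yajima--Oikawa--Newell (YON) system \cite{CDLS},
\begin{equation}\label{YON}
\ii S_t+S_{xx}+(\ii\alpha L_x+\alpha^2L^2-\beta L-2\alpha|S|^2)S=0,\qquad L_t=2(|S|^2)_x ,
\end{equation}
in which $S$ is complex, $L$ is real, and $\alpha,\beta$ are real constants.

The YO system belongs to the constrained KP hierarchy, from which it inherits a pair of compatible Poisson operators \cite{Cheng,OS,LZZ}. Liu \cite{Liu} connected it with the Newell system by a Miura map (see also \cite{Tsuchida}) and obtained two nonlocal Hamiltonian operators for the latter. The closest work to ours is that of Caso-Huerta \cite{CH}. For $\alpha\neq0$, he excluded local Hamiltonian structures of Eqs.~\eqref{YON} that are homogeneous, polynomial and compatible with the phase symmetry, which leaves operators of order at most three to be tested. He then showed that the gauge transformation $S=\exp(-\ii\gamma\pa_x^{-1}L)\,q$ with $\gamma=-3\alpha$ produces a local structure $\PP_*$, the $\mathfrak{sl}(2)$ current algebra, and constructed a recursion operator, a compatible weakly nonlocal structure $\PP_2$, and two Lenard--Magri families of conserved quantities. The uniqueness of this gauge was examined only among operators of weight one. The completeness of the two families, the case $\alpha=\beta=0$ and the Miura image of $\PP_2$ were left open.

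Our purpose is to replace the search within an ansatz by a classification. We find all the rational operators preserved by the flow, in every gauge and with arbitrary smooth coefficients (Theorem~\ref{ThmRational}), and we decide which of them are local (Theorem~\ref{ThmLocal}) and which are weakly nonlocal (Theorem~\ref{ThmWeak}). The no-go theorem turns out to hold at all orders. The uniqueness of the gauge, on the other hand, fails: there are exactly two local gauges, and the second one is Newell's, $\gamma=\alpha$, which was discarded in \cite{CH}. We also answer the three questions just mentioned, the first for analytic densities and the second for rational operators.

The proof starts from the formal diagonalisation of Mikhailov, Shabat and Yamilov \cite{MSY}; see \cite{HS} for a recent account. That theory assumes an invertible leading symbol, as does the theorem of Kersten, Krasil'shchik and Verbovetsky that invariant bivectors are automatically Poisson \cite{KKV}, whereas the symbol of Eqs.~\eqref{YON} has a zero eigenvalue. We deal with this eigenvalue, and then single out the rational operators among the formal ones, by evaluating on plane waves and using the irreducibility and the branching of their dispersion curve.

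The paper is organised as follows. Section~\ref{SecGauge} introduces the gauge family, the second local structure and the Miura map. Section~\ref{SecRational} classifies the rational structures. Section~\ref{SecLocal} identifies the local and weakly nonlocal ones and treats $\alpha=\beta=0$. Section~\ref{SecDensities} is devoted to the conserved densities, and Section~\ref{SecConclusions} to our conclusions. The hierarchy and the recursion operator of \cite{CH} are used only in Sections~\ref{SecWeak} and~\ref{SecDensities}.

\section{Gauge family and Miura map}\label{SecGauge}
\subsection{Invariant operators and a second local gauge}
Let $W_x=L$ and $W_t=2|S|^2$, and put $S=e^{-\ii\gamma W}q$ and $r=q^*$, with $\gamma$ real. Then Eqs.~\eqref{YON} become
\begin{equation}\label{Gauge}
q_t=\ii q_{xx}+2\gamma Lq_x+(\gamma-\alpha)L_xq+\ii\big[(\alpha^2-\gamma^2)L^2-\beta L+2(\gamma-\alpha)qr\big]q,\qquad L_t=2(qr)_x,
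\end{equation}
together with the conjugate equation for $r$. The original system is the case $\gamma=0$. We write $K$ for the right-hand side, $\pa=\pa_x$, a prime for the Fr\'echet derivative and $\dagger$ for the formal adjoint.

By a \emph{function} we mean a smooth complex-valued function of finitely many jet variables, without explicit $x$ or $t$, on a connected open set where $q\neq0$. Derivatives with respect to $q$ and $r$ are Wirtinger derivatives. An \emph{operator} is a matrix of formal series $c=\sum_{j\le d}c_j\pa^j$ whose coefficients are functions, and $c_-$ denotes the part with $j<0$. An operator is
\begin{itemize}
\item \emph{local} if it is differential;
\item \emph{weakly nonlocal} \cite{MN} if it is a differential operator plus a finite sum of terms $a\,\pa^{-1}b^T$, all the coefficients being defined on the whole region $q\neq0$;
\item \emph{rational} if, on some open set, each entry has the form $D_1^{-1}D_2$ with $D_1,D_2$ differential.
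\end{itemize}
Weakly nonlocal operators are rational, since finitely many functions are annihilated, on some open set, by a monic differential operator. We call $\PP$ \emph{invariant}, and $X$ a \emph{recursion operator}, if
\begin{equation}\label{Invariance}
\PP_t=K'\PP+\PP K'^\dagger,\qquad X_t=[K',X],
\end{equation}
where the subscript differentiates the coefficients along the flow. A local Poisson operator for which $K=\PP\,\delta H$ is invariant, because a Hamiltonian flow preserves its bracket. For rational Poisson operators, understood in the sense of De Sole and Kac \cite{DSK}, we take invariance as part of the definition of a Hamiltonian structure of the system.

Let $K_{-1}=(\ii q,-\ii r,0)^T$ be the phase symmetry. In the variables $(q,r,L)$, define
\begin{equation}\label{Pgamma}
\PP_\gamma=\begin{pmatrix}
0&-\alpha\pa+\ii\nu&\ii(\alpha+\gamma)q\\
-\alpha\pa-\ii\nu&0&-\ii(\alpha+\gamma)r\\
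-\ii(\alpha+\gamma)q&\ii(\alpha+\gamma)r&\pa
\end{pmatrix}-\kappa\,K_{-1}\pa^{-1}K_{-1}^T,
\end{equation}
where $\nu=\alpha(\alpha+\gamma)L-\beta/2$ and $\kappa=(\gamma-\alpha)(\gamma+3\alpha)$. At $\gamma=-3\alpha$ this is the current algebra operator $\PP_*$, which for $\alpha\neq0$ generates Eqs.~\eqref{Gauge} from a local Hamiltonian \cite[Theorem 3.1]{CH}. The tail also vanishes at the other root of $\kappa$.

\begin{proposition}\label{PropNewell}
Let $\gamma=\alpha\neq0$, so that the system reads $q_t=\ii q_{xx}+2\alpha Lq_x-\ii\beta Lq$, $L_t=2(qr)_x$. Then $\PP_\alpha$ is a local Poisson operator, and $K=\PP_\alpha\,\delta H$ with
\begin{equation}
H=\int\left[\frac{rq_x-qr_x}{2\ii\alpha}-\frac{\beta}{2\alpha^2}\,qr-\frac{\beta^2}{8\alpha^3}\,L\right]dx .
\end{equation}
\end{proposition}
\begin{proof}
The reflection $L\mapsto-L$ takes $\PP_\alpha$ to $\PP_*$, so $\PP_\alpha$ is Poisson. The first and third components of $\PP_\alpha\delta H$ are
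\begin{gather*}
\Big(-\alpha\pa+2\ii\alpha^2L-\frac{\ii\beta}{2}\Big)\Big(-\frac{\ii q_x}{\alpha}-\frac{\beta q}{2\alpha^2}\Big)-\frac{\ii\beta^2q}{4\alpha^2}=\ii q_{xx}+2\alpha Lq_x-\ii\beta Lq,\\
-2\ii\alpha q\Big(\frac{\ii r_x}{\alpha}-\frac{\beta r}{2\alpha^2}\Big)+2\ii\alpha r\Big(-\frac{\ii q_x}{\alpha}-\frac{\beta q}{2\alpha^2}\Big)=2(qr)_x,
\end{gather*}
and the second is the conjugate of the first.
\end{proof}

\begin{remark}
In \cite[Section 3]{CH}, the root $\gamma=\alpha$ is rejected because the generic candidate of weight one degenerates there. However, $\delta H/\delta L$ is constant in this gauge, so the flow does not fix the coefficient of $\pa$ in the $(3,3)$ entry, and further candidates appear. For $\beta=0$, the system of Proposition~\ref{PropNewell} is a flow of the constrained modified KP hierarchy, whose Hamiltonian theory is studied in \cite{OS,Liu97,ST}. We therefore claim no priority for $\PP_\alpha$ itself, but only for the fact that it completes the list.
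\end{remark}

\subsection{Miura map and recursion operator}
Until Section~\ref{SecZero} we assume $(\alpha,\beta)\neq(0,0)$. We pass to the time $\tau=\ii t$, rescaling $K$ accordingly, and to the variables $(\theta,n,L)$, with $\theta=\log q$ and $n=qr$. Neither change affects the notions above. Set
\begin{equation}\label{Miura}
V=\theta_x-\ii\gamma L=\frac{S_x}{S},\qquad U=\ii\alpha L_x+\alpha^2L^2-\beta L-2\alpha n,\qquad B=2\alpha(n_x-Vn)-\ii mn,
\end{equation}
where $m=2\alpha^2L-\beta$, and let $\cA$ be the algebra of polynomials in $V,n,L$ and their $x$-derivatives. The flow is
\begin{equation}\label{Polar}
\theta_\tau=V_x+V^2+U+2\gamma n,\qquad n_\tau=(2Vn-n_x)_x+2\ii\alpha nL_x,\qquad L_\tau=-2\ii n_x ,
\end{equation}
so the gauge-invariant fields $(V,n,L)$ obey a closed system that does not involve $\gamma$.

Eqs.~\eqref{Miura} are Liu's Miura map \cite{Liu}, written for arbitrary $\beta$. Indeed, $B=S\Psi$ with $\Psi=(2\alpha\pa-\ii m)S^*$, and the identity
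\[
(\pa^2+U)(2\alpha\pa-\ii m)-(2\alpha\pa-\ii m)(\pa^2+U-2\ii\alpha L_x)=4\alpha^2n_x
\]
gives $\Psi_\tau=-(\pa^2+U)\Psi$, while $S_\tau=(\pa^2+U)S$. Together with Eqs.~\eqref{Polar}, this shows that $Y=(U,V,B)^T$ solves the YO system in the form
\begin{equation}\label{cKP}
U_\tau=2B_x,\qquad V_\tau=(V_x+V^2+U)_x,\qquad B_\tau=C_x,\qquad C=2VB-B_x .
\end{equation}
The compatible Poisson operators of this system \cite{Cheng,OS,LZZ} are
\begin{equation}\label{Pair}
\QQ_0=\begin{pmatrix}2\pa&0&0\\0&0&\pa\\0&\pa&0\end{pmatrix},\qquad
\QQ_1=\begin{pmatrix}
\frac12\pa^3+U\pa+\pa U&(V-\frac32\pa)\pa&3B\pa+2B_x\\
\pa(V+\frac32\pa)&\frac32\pa&\pa\big((\pa+V)^2+U\big)\\
3B\pa+B_x&\big((\pa-V)^2+U\big)\pa&C\pa+\pa C
\end{pmatrix},
\end{equation}
where juxtaposition denotes composition. They generate Eqs.~\eqref{cKP} from $\int B(V_x+V^2+U)\,dx$ and $\int B\,dx$, respectively. Note that the shift $U\mapsto U+\lambda$ sends $\QQ_1$ to $\QQ_1+\lambda\QQ_0$.

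Let $\MM_1$ and $\MM$ be the Fr\'echet derivatives of $(V,n,L)$ and of $Y$ with respect to $(\theta,n,L)$.

\begin{lemma}\label{LemMiura}
The operators $\MM_1$ and $\MM$ have inverses with coefficients in $\cA$, and
\begin{equation}\label{Push}
\MM\PP_\gamma\MM^\dagger=2\alpha^2\QQ_1+\tfrac12\beta^2\QQ_0 .
\end{equation}
\end{lemma}
\begin{proof}
We invert $\MM_1$ by $\delta\theta=\pa^{-1}(\delta V+\ii\gamma\,\delta L)$. At fixed $V$, the map $(\delta L,\delta n)\mapsto(\delta U,\delta B)$ is
\begin{equation}\label{Block}
\begin{pmatrix}\ii\alpha\pa+m&-2\alpha\\-2\ii\alpha^2n&2\alpha(\pa-V)-\ii m\end{pmatrix}.
\end{equation}
Its leading coefficient is a constant invertible matrix, both for $\alpha\neq0$ and for $\alpha=0\neq\beta$. This proves the first claim.

In the variables $(\theta,n,L)$, the entries $\theta\theta$, $\theta n$ and $\theta L$ of $\PP_\gamma$ are $\kappa\pa^{-1}$, $-\alpha(\pa+V)+\frac{\ii}{2}m$ and $\ii(\alpha+\gamma)$. The entries $nn$, $nL$ and $LL$ are $-\alpha(n\pa+\pa n)$, $0$ and $\pa$. Hence
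\begin{equation}\label{Pi}
\Pi:=\MM_1\PP_\gamma\MM_1^\dagger=\begin{pmatrix}
3\alpha^2\pa&\pa\big(\frac{\ii}{2}m-\alpha(\pa+V)\big)&\ii\alpha\pa\\
\big(\frac{\ii}{2}m+\alpha(\pa-V)\big)\pa&-\alpha(n\pa+\pa n)&0\\
\ii\alpha\pa&0&\pa\end{pmatrix}.
\end{equation}
For $\alpha=0$ we have $U=-\beta L$ and $B=\ii\beta n$, and Eq.~\eqref{Push} follows at once.

For $\alpha\neq0$, put $u=\ii m/2\alpha$, $w=-2\alpha n$ and $p=V+u$. Then $\tilde U:=U+\beta^2/4\alpha^2=u_x-u^2+w$ and $B=pw-w_x$. Writing $\{a,b\}=a'\Pi b'^\dagger/2\alpha^2$, with Fr\'echet derivatives taken in $(V,n,L)$, we have
\[
\{u,u\}=\{u,V\}=-\tfrac12\pa,\quad \{V,V\}=\tfrac32\pa,\quad \{u,w\}=0,\quad\{V,w\}=\pa(\pa+V-u),\quad\{w,w\}=w\pa+\pa w .
\]
In particular $\{p,p\}=0$, and
\begin{align*}
\{\tilde U,\tilde U\}&=\tfrac12(\pa-2u)\pa(\pa+2u)+w\pa+\pa w=\tfrac12\pa^3+\tilde U\pa+\pa\tilde U,\\
\{V,\tilde U\}&=\tfrac12\pa(\pa+2u)+\pa(\pa+V-u)=\pa(V+\tfrac32\pa),\\
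\{V,B\}&=\pa(\pa+V-u)(\pa+p)+\pa w=\pa\big((\pa+V)^2+\tilde U\big),\\
\{\tilde U,B\}&=(w\pa+\pa w)(\pa+p)+(p-2\pa)\pa w=3B\pa+2B_x .
\end{align*}
Finally, $\{B,B\}=E-E^\dagger$ with $E=\big(B\pa+w\pa(V-u)\big)(\pa+p)$, and the identity $w\pa=B-(p-\pa)w$ reduces this to $C\pa+\pa C$. These are the entries of $\QQ_1$ with $U$ replaced by $\tilde U$.
\end{proof}

Let us now define
\begin{equation}\label{DefR}
\hR=\QQ_1\QQ_0^{-1},\qquad \RR=\MM^{-1}\hR\MM,\qquad \JJ=\MM^{-1}\QQ_0(\MM^{\dagger})^{-1},\qquad\text{so that}\qquad \PP_\gamma=\big(2\alpha^2\RR+\tfrac12\beta^2\big)\JJ .
\end{equation}
If $\KK$ is the linearisation of Eqs.~\eqref{cKP}, the chain rule gives $\MM_\tau+\MM K'=\KK\MM$. Therefore $\PP$ and $X$ satisfy Eqs.~\eqref{Invariance} if and only if $\MM\PP\MM^\dagger$ and $\hat X=\MM X\MM^{-1}$ satisfy the same equations with $\KK$ in place of $K'$. The leading term of $\hR$ is $\operatorname{diag}(\frac14,1,1)\pa^2$, so $f(\RR)$ is defined, with coefficients in $\cA$, for every $f\in\CC(z)$.

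\begin{proposition}\label{PropPoisson}
For every $f\in\CC(z)$, the operator $f(\RR)$ is a recursion operator and $f(\RR)\JJ$ is an invariant Poisson operator.
\end{proposition}
\begin{proof}
Eqs.~\eqref{Invariance} follow from the invariance of $\QQ_0$ and $\QQ_1$. For the Jacobi identity we use a theorem of Magri, in the form proved in \cite{DSK}: if $P$ and $Q$ are compatible rational Poisson operators and $P$ is invertible, then every linear combination of the $(QP^{-1})^jP$, $j\ge0$, is Poisson.

Suppose that $P$ is invertible and that $(P,\hR P)$ is a compatible pair. Applying the theorem to the pair $((\hR-c)P,P)$, with $c\in\CC$, shows that $(\hR-c)^{-1}P$ has the same two properties. By induction, so does $h(\hR)^{-1}\QQ_0$ for each nonzero polynomial $h$. One more application shows that $f(\hR)\QQ_0$ is Poisson. The Schouten bracket of this operator with itself is obtained from that of $f(\RR)\JJ$ by applying $\MM$ in each of its three slots. Since $\MM$ is invertible, the latter bracket vanishes too.
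\end{proof}

\section{Classification of the rational structures}\label{SecRational}
\subsection{Plane waves and formal diagonalisation}
By a \emph{plane wave} we mean an assignment of constant complex values to $(V,n,L)$. Evaluation at a plane wave is a homomorphism $\cA\to\CC$ that kills all $x$- and $\tau$-derivatives. Replacing $\pa$ by $k$, it takes an operator $c$ with coefficients in $\cA$ to its \emph{symbol} $c(k)$, a Laurent series in $k^{-1}$, and it respects products. We have $\det\MM(k)=\pm k\Delta(k)$, where
\begin{equation}\label{Delta}
\Delta(k)=(\ii\alpha k+m)\big(2\alpha(k-V)-\ii m\big)-4\ii\alpha^3n
\end{equation}
is the determinant of the symbol of \eqref{Block}. Since $\Delta(0)\not\equiv0$, the values of $(U,V,B)$ on plane waves contain an open subset of $\CC^3$. Let $\cB\subset\cA$ be generated by $U,V,B$ and their derivatives. These generators are algebraically independent, because $\MM$ is invertible.

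From Eqs.~\eqref{cKP} we get $\KK=\pa A$, with
\begin{equation}\label{Amatrix}
A=\begin{pmatrix}0&0&2\\1&\pa+2V&0\\0&2B&2V-\pa\end{pmatrix},\qquad \chi(s,k):=\det\big(s-A(k)\big)=s\big((s-2V)^2-k^2\big)-4B .
\end{equation}
For $B\neq0$, the polynomial $\chi$ is irreducible. Indeed, its coefficients as a polynomial in $k$ are coprime, and $(s-2V)^2-4B/s$ has a simple pole and so is not a square in $\CC(s)$. From Eqs.~\eqref{Pair},
\begin{equation}\label{Rsymbol}
\hR(k)=U+\begin{pmatrix}\frac14k^2&3B&V-\frac32k\\ \frac12V+\frac34k&(k+V)^2&\frac32\\ \frac32B&4VB&(k-V)^2\end{pmatrix}
=U+\tfrac34A(k)^2-VA(k)+\tfrac14k^2 .
\end{equation}

The next lemma, a form of Kronecker's rank criterion, allows us to evaluate at plane waves even if the denominators of an operator are singular there.

\begin{lemma}\label{LemMinors}
Let $c_1,\dots,c_d$ be rows of operators with coefficients in $\cA$, and suppose that $\sum b_jc_j=0$ on an open set, for smooth $b_j$ not all zero. Then the $c_j$ are linearly dependent over the field of fractions of $\cA$, and their symbols at any plane wave are linearly dependent over $\CC$. In particular, a rational operator with coefficients in $\cA$ is rational over that field, and its symbols are rational in $k$.
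\end{lemma}
\begin{proof}
Arrange the coefficients of $c_j$ as the $j$-th row of a matrix with infinitely many columns. Its $d\times d$ minors are polynomials vanishing on an open set, so they vanish identically. This gives both dependence relations. If $c$ is scalar and $(\sum b_j\pa^j)\,c$ is differential, apply this to the operators $(\pa^jc)_-$, whose symbols are $(k^jc(k))_-$.
\end{proof}

Over a differential field, rational operators are closed under sums, products, adjoints and inverses \cite[Section 2]{DSK}, and we use this freely.

Let us diagonalise $\KK$. Its leading term is $\sigma\pa^2$, with $\sigma=\operatorname{diag}(0,1,-1)$. We label the three indices by $a=0,+,-$ and the basis vectors by $e_a$. There is a series $T=1+\sum_{j\ge1}T_j\pa^{-j}$, with off-diagonal $T_j$ having entries in $\cB$, such that
\begin{equation}\label{Diag}
\KK T-T_\tau=T\Lambda,\qquad \Lambda=\operatorname{diag}(\Lambda_0,\Lambda_+,\Lambda_-).
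\end{equation}
Indeed, the diagonal part of this equation defines $\Lambda$, and the coefficient of $\pa^{2-j}$ in the off-diagonal part determines $[\sigma,T_j]$ from the previous terms. We have $\Lambda_\pm=\pm\pa^2+O(\pa)$, whereas $\Lambda_0=2\pa\,T_{-0}$ has order at most zero. At a plane wave, the columns of $T(k)$ are eigenvectors of $A(k)$. The following lemma compensates for the absence of dispersion in $\Lambda_0$.

\begin{lemma}\label{LemFirst}
Let $G$ be a rational operator such that $G$ and $G^{-1}$ have coefficients in $\cA$. If a row $\ell$ of differential operators satisfies $\ell GTe_+=\ell GTe_-=0$, then $\ell=0$. Consequently, every function $y$ with $y_\tau=0$ is constant.
\end{lemma}
\begin{proof}
Suppose that $\ell\neq0$, and fix a plane wave with $B\neq0$. Lemma~\ref{LemMinors}, applied to the rows $\pa^je_a^TGT(e_+,e_-)$, gives a nonzero row of polynomials $\ell_0(k)$ with $\ell_0(k)G(k)T(k)e_\pm=0$. The nonzero rational row $\ell_0(k)G(k)$ is then proportional to a row of $T(k)^{-1}$, so it is a left eigenvector of $A(k)$. Its eigenvalue lies in $\CC(k)$, contradicting the irreducibility of $\chi$.

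If $y_\tau=0$, then $\ell=y'$ satisfies $\ell_\tau+\ell K'=0$, and $\phi=\ell\MM^{-1}T$ satisfies $\phi_\tau+\phi\Lambda=0$. Since $\Lambda_\pm$ has order two, the leading terms force $\phi_\pm=0$. The first part, with $G=\MM^{-1}$, gives $y'=0$.
\end{proof}

\begin{proposition}\label{PropFormal}
There are first-order operators $M_0,M_+,M_-$, with coefficients in $\cB$ and constant leading coefficients, such that $\hR=T\operatorname{diag}(M_a^2)\,T^{-1}$ and every recursion operator $X$, rational or not, has the form
\begin{equation}\label{Formal}
\hat X=T\operatorname{diag}\big(f_0(M_0),f_+(M_+),f_-(M_-)\big)T^{-1},\qquad f_a\in\CC((\zeta^{-1})).
\end{equation}
In particular, all recursion operators and all invariant operators have coefficients in $\cA$.
\end{proposition}
\begin{proof}
The operator $Z=T^{-1}\hat XT$ satisfies $Z_\tau=[\Lambda,Z]$. If $Z_{ab}=y\pa^d+\dots$ with $a\neq b$, the coefficient of $\pa^{d+2}$ in this equation gives $(\sigma_a-\sigma_b)y=0$. Hence $Z$ is diagonal.

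Taking $X=\RR$, we obtain diagonal entries with leading terms $\frac14\pa^2$, $\pa^2$, $\pa^2$. Let $M_a$ be their square roots, with leading terms $\frac12\pa$, $\pa$, $\pa$. The derivation $D=\pa_\tau-\operatorname{ad}\Lambda_a$ kills $M_a^2$, so $D(M_a)M_a+M_aD(M_a)=0$, and the leading term shows that $D(M_a)=0$.

For a general $X$, write $Z_{aa}=y\pa^d+\dots$. If $a=\pm$, the coefficient of $\pa^{d+1}$ in $D(Z_{aa})=0$ gives $y_x=0$. If $a=0$, the commutator with $\Lambda_0$ has order less than $d$, and the coefficient of $\pa^d$ gives $y_\tau=0$. In both cases $y$ is constant, in the second by Lemma~\ref{LemFirst}. Subtracting a multiple of $M_a^d$ and iterating yields Eq.~\eqref{Formal}. Finally, if $\PP$ is invariant, then $\PP\JJ^{-1}$ is a recursion operator.
\end{proof}

\subsection{Rational operators}
A formal recursion operator thus depends on three arbitrary series. Rationality forces them to come from a single rational function.

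\begin{theorem}[Classification]\label{ThmRational}
Let $(\alpha,\beta)\neq(0,0)$ and $\gamma\in\mathbb{R}$. The rational recursion operators of Eqs.~\eqref{Gauge} are exactly the $f(\RR)$, and the rational invariant operators are exactly the $f(\RR)\PP_\gamma$, with $f\in\CC(z)$. All of the latter are Poisson, and any two of them are compatible.
\end{theorem}
\begin{proof}
Let $X$ be a rational recursion operator, written as in Eq.~\eqref{Formal}, and fix a plane wave with $B\neq0$. By Lemma~\ref{LemMinors}, $\hat X(k)$ has entries in $\CC(k)$. It commutes with $A(k)$, since $T(k)$ diagonalises both. As $\chi$ is irreducible, the commutant of $A(k)$ over $\CC(k)$ is the field
\[
\mathbb{E}=\CC(k)[A(k)]\cong\CC(k)[s]/(\chi),
\]
the function field of the dispersion curve $\chi=0$. Hence $\hat X(k)$ and $z:=\hR(k)$ belong to $\mathbb{E}$.

Conjugating by $T(k)$ and taking the $(+,+)$ entry embeds $\mathbb{E}$ in $\CC((k^{-1}))$. The substitution $\zeta=M_+(k)=k+O(1)$ identifies this field with $\CC((\zeta^{-1}))$. Under these maps, $z$ goes to $\zeta^2$ and $\hat X(k)$ goes to $f_+(\zeta)$. Therefore the field
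\[
\mathbb{F}=\CC\big(\zeta^2,f_+(\zeta)\big)\subset\CC((\zeta^{-1}))
\]
is isomorphic to an intermediate field of the finite extension $\mathbb{E}/\CC(z)$, with $z=\zeta^2$. The point is that $\mathbb{F}$ does not depend on the plane wave.

By Eqs.~\eqref{Amatrix} and \eqref{Rsymbol}, the field $\mathbb{E}$ and its element $z-U$ depend only on $V$ and $B$. The finite branch values of $\mathbb{E}/\CC(z)$ thus form a set $U+\Gamma$, where $\Gamma$ is finite and depends only on $(V,B)$. Those of $\mathbb{F}/\CC(z)$ are among them. Choose two plane waves with the same $V$ and $B$, and with values of $U$ for which the two sets $U+\Gamma$ are disjoint. It follows that $\mathbb{F}/\CC(z)$ is unramified over $\CC$. Since $\CC$ is simply connected, $\mathbb{F}=\CC(z)$, that is, $f_+(\zeta)=f(\zeta^2)$ for some $f\in\CC(z)$.

The embedding of $\mathbb{E}$ is injective, so $\hat X(k)=f(\hR(k))$ at our plane wave. Conjugating by $T(k)$ gives $f_a(\zeta)=f(\zeta^2)$ for all three indices. By Eq.~\eqref{Formal}, $X=f(\RR)$.

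If $\PP$ is rational and invariant, it has coefficients in $\cA$ by Proposition~\ref{PropFormal}, and $\PP\JJ^{-1}$ is a rational recursion operator by Lemma~\ref{LemMinors}. Hence $\PP\in\CC(\RR)\JJ$, and this space equals $\CC(\RR)\PP_\gamma$ by Eq.~\eqref{DefR}. Proposition~\ref{PropPoisson} gives the converse, and shows that this linear space consists of Poisson operators.
\end{proof}

\section{Local and weakly nonlocal structures}\label{SecLocal}
\subsection{No-go theorem at all orders}
Two restrictions on $f$ follow from locality. The first comes from the poles of the symbol and the second from the shift of $U$.

\begin{lemma}\label{LemPoles}
Let $\PP$ be invariant. Suppose that $\PP$ is weakly nonlocal, or that $\MM_1\PP\MM_1^\dagger$ is local. Then $\PP=g(\RR)\PP_\gamma$ with $g$ a polynomial.
\end{lemma}
\begin{proof}
In both cases $\PP$ has coefficients in $\cA$ and is rational, so $\PP=f(\RR)\JJ$ with $f\in\CC(z)$. Take the plane waves with $V=L=0$ and $n>0$, which are the constant fields $q=r=\sqrt n$, $L=0$. There $U=-2\alpha n$ and $B=\ii\beta n$. Under either hypothesis, $\PP(k)$ has entries in $\CC[k,k^{-1}]$, and so does
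\[
f(\hR(k))=\MM(k)\PP(k)\MM(-k)^T\QQ_0(k)^{-1}.
\]
Suppose that $f$ has a pole $z_0\in\CC$. By Eq.~\eqref{Rsymbol}, $\det(\hR(k)-z_0)$ is a polynomial of degree six in $k$, with constant term $-(2\alpha n+z_0)^3-\frac{27}{4}\beta^2n^2$. For generic $n$ it therefore has a root $k_0\neq0$. As $k\to k_0$, an eigenvalue of $\hR(k)$ tends to $z_0$, and the corresponding eigenvalue of $f(\hR(k))$ is unbounded. This is a contradiction, so $f$ is a polynomial.

For $\alpha=0$ we are done, because $\PP_\gamma=\frac12\beta^2\JJ$. For $\alpha\neq0$, Euclidean division gives $\PP=g(\RR)\PP_\gamma+c\JJ$, with $g$ a polynomial and $c$ a constant. Conjugating Eq.~\eqref{Rsymbol} by $\MM(k)$ shows that $\RR(k)$ is a polynomial in $k$ and $K'(k)/k$. Hence $\RR(k)$, $\PP_\gamma(k)$ and, therefore, $c\JJ(k)$ have entries in $\CC[k,k^{-1}]$. But
\[
\det\JJ(k)=\frac{2k}{\Delta(k)\Delta(-k)},
\]
and the quadratic polynomial \eqref{Delta} has nonzero roots for generic $n$. Thus $c=0$.
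\end{proof}

\begin{lemma}\label{LemShift}
If $f$ is a polynomial and $f(\hR)\QQ_0$ is local, then $\deg f\le1$.
\end{lemma}
\begin{proof}
The automorphism $U\mapsto U+\lambda$ of $\cB$ fixes $\QQ_0$ and sends $\hR$ to $\hR+\lambda$. The polynomials $f$ for which $f(\hR)\QQ_0$ is local therefore form a linear space that is closed under translations, and hence under differentiation. It contains $1$ and $z$. If it contained a polynomial of degree at least two, it would contain $z^2$.

Write $\QQ_0^{-1}=\eta\,\pa^{-1}$, with $\eta$ constant, and let $N$ be the coefficient of $\pa^0$ in $\QQ_1$. The columns of $N$ are $Y_x$, $0$ and $Y_\tau$. Since $\QQ_1$ is skew-adjoint,
\[
\big(\QQ_1\QQ_0^{-1}\QQ_1\big)_-=-N\eta\,\pa^{-1}N^T=-\tfrac12\,Y_x\,\pa^{-1}Y_x^T\neq0 .
\]
Hence $z^2$ is not in the space.
\end{proof}

\begin{theorem}[Local structures]\label{ThmLocal}
Let $(\alpha,\beta)\neq(0,0)$.
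\begin{enumerate}
\item Eqs.~\eqref{Gauge} have a nonzero local invariant operator if and only if $\gamma=\alpha$ or $\gamma=-3\alpha$. This operator is then a constant multiple of $\PP_\gamma$. It is Poisson, and it generates the flow from a local Hamiltonian.
\item For $\alpha\neq0$, the only local invariant operators of the system satisfied by the gauge-invariant fields $(S_x/S,|S|^2,L)$ are the constant multiples of the operator $\Pi$ in Eq.~\eqref{Pi}.
\end{enumerate}
\end{theorem}
\begin{proof}
A local invariant operator of the system for $(V,n,L)$ can be written as $\MM_1\PP\MM_1^\dagger$, with $\PP$ invariant. Then $\PP=g(\RR)\PP_\gamma$ with $g$ a polynomial, by Lemma~\ref{LemPoles}. Moreover $\MM\PP\MM^\dagger$ is local, since $Y$ is a differential polynomial in $(V,n,L)$. By Lemma~\ref{LemShift}, the polynomial $(2\alpha^2z+\frac12\beta^2)\,g(z)$ has degree at most one. For $\alpha\neq0$ this makes $g$ constant, which proves part 2.

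Now let $\PP\neq0$ be itself local, so that the preceding argument applies to it. If $\alpha\neq0$, then $\PP$ is a multiple of $\PP_\gamma$, and Eq.~\eqref{Pgamma} forces $\kappa=0$. If $\alpha=0$, then $\MM\PP\MM^\dagger=c_0\QQ_0+c_1\QQ_1$ and $\delta\theta=\pa^{-1}(\delta V-\ii\gamma\,\delta U/\beta)$. The residue at $k=0$ of the $\theta\theta$ entry of $\PP(k)$ is
\[
\frac{2c_0\gamma^2}{\beta^2}-c_1\left(\frac32-\frac{2\ii\gamma V}{\beta}-\frac{2\gamma^2U}{\beta^2}\right).
\]
It must vanish for all $U$ and $V$, which gives $c_1=0$ and $\gamma=0$, as claimed.

Conversely, $\PP_\gamma$ is local and Poisson when $\kappa=0$. The Hamiltonian is given by Proposition~\ref{PropNewell} for $\gamma=\alpha\neq0$ and by \cite[Theorem 3.1]{CH} for $\gamma=-3\alpha\neq0$. For $\gamma=\alpha=0$ it is $\int(2Lqr+2q_xr_x/\beta)\,dx$.
\end{proof}

Taking $\gamma=0$, we remove all the restrictions from \cite[Corollary 2.5]{CH}.

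\begin{corollary}
For $\alpha\neq0$, the YON system \eqref{YON} has no local Hamiltonian structure of any order, whatever the smooth dependence of the operator and of the Hamiltonian on the fields and their derivatives.
\end{corollary}

\begin{remark}
Explicit dependence on $x$ does not produce further local structures. Let $\PP$ be a local invariant operator with such a dependence, and let $X=\PP\JJ^{-1}$. The proof of Proposition~\ref{PropFormal} still shows that $Z$ is diagonal and that $Z_{++}$ and $Z_{--}$ are series in $M_+$ and $M_-$ with constant coefficients. The partial derivative $\pa\PP/\pa x$ is therefore a differential operator satisfying $(\pa\PP/\pa x)\,\MM^\dagger\QQ_0^{-1}Te_\pm=0$. It vanishes by Lemma~\ref{LemFirst}, whose proof allows $\ell$ to depend on $x$.
\end{remark}

\subsection{Weakly nonlocal structures}\label{SecWeak}
Let $\alpha\neq0$. We need the following results of \cite[Sections 4 and 5]{CH}, which refer to the gauge $\gamma=-3\alpha$. There are phase-invariant polynomial functionals $H_j$, $j\ge-1$, in involution, with $H_{-1}=-\int L\,dx/2\alpha$. Their flows $K_j=\PP_*\delta H_j$ begin with the phase rotation, the translation and the system itself. There is also a recursion operator
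\begin{equation}\label{RCH}
\RR_*=\RR_{\rm loc}+\sum_{j,l=-1}^{1}c_{jl}\,K_j\,\pa^{-1}(\delta H_l)^T,\qquad \RR_*K_j=K_{j+2},
\end{equation}
with constant $c_{jl}$, and the second structure is $\PP_2=\RR_*\PP_*$. The differential operator $\RR_{\rm loc}$ equals $\operatorname{diag}(1,1,\frac14)\pa^2$ at $q=r=L=0$, and its $LL$ entry is $\frac14\pa^2+\alpha^2L^2-\beta L+10\alpha n$.

By Theorem~\ref{ThmRational}, $\RR_*=f(\RR)$ for some $f$. At plane waves with $n=0$, the $LL$ entry of $\RR_*(k)$ is $\frac14k^2+U$, as the legs $K_j$ have no $L$ component there. At the same points, Eqs.~\eqref{Polar} show that $K'(k)$ is triangular in the ordering $(\theta,L,n)$, with zero $LL$ entry. By Eq.~\eqref{Rsymbol}, the $LL$ entry of $f(\RR(k))$ is then $f(\frac14k^2+U)$. Hence $\RR_*=\RR$, and Lemma~\ref{LemMiura} gives the Miura image asked for in \cite{CH}:
\begin{equation}
\MM\PP_2\MM^\dagger=2\alpha^2\QQ_1\QQ_0^{-1}\QQ_1+\tfrac12\beta^2\QQ_1 .
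\end{equation}

\begin{theorem}[Weakly nonlocal structures]\label{ThmWeak}
For $\alpha\neq0$ and every $\gamma$, the weakly nonlocal invariant operators of Eqs.~\eqref{Gauge} are exactly the $g(\RR)\PP_\gamma$ with $g$ a polynomial.
\end{theorem}
\begin{proof}
Necessity is Lemma~\ref{LemPoles}. For sufficiency we use the composition argument of \cite{MN}. In the variables $(\theta,n,L)$, and with coefficients written in $\cA$, the change of gauge reads
\[
g(\RR)\PP_\gamma=G\,g(\RR_*)\PP_*G^\dagger,\qquad G=1+\ii(\gamma+3\alpha)\,e_\theta\,\pa^{-1}e_L^T .
\]
Consider the class of differential operators plus finite sums $\sum K_j\pa^{-1}b_j^T$, with coefficients in $\cA$. It contains $\PP_*G^\dagger$, because $\PP_*\delta\int L\,dx=-2\alpha K_{-1}$. It is stable under left multiplication by $\RR_*$. Indeed, involution makes each $\langle\delta H_l,K_j\rangle$ a total derivative $h_x$, we have $\pa^{-1}h_x\pa^{-1}=h\pa^{-1}-\pa^{-1}h$, and the resulting left legs are combinations of $K_{j+2}$, $K_1$, $K_0$ and $K_{-1}$. The $L$ component of each $K_j$ is also a total derivative, so the same identity shows that $G$ takes this class to weakly nonlocal operators.
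\end{proof}

\subsection{The point \texorpdfstring{$\alpha=\beta=0$}{alpha=beta=0}}\label{SecZero}
Here the Miura map degenerates and the answer is different. We return to the time $t$ and the variables $(q,r,L)$, with $\gamma=0$, so that $q_t=\ii q_{xx}$, $r_t=-\ii r_{xx}$ and $L_t=2(qr)_x$.

\begin{theorem}\label{ThmZero}
For $\alpha=\beta=0$, every rational skew-adjoint invariant operator of Eqs.~\eqref{YON} vanishes outside its $(3,3)$ entry. Hence the flow is not generated by any local, weakly nonlocal or rational Hamiltonian structure.
\end{theorem}
\begin{proof}
The invariance condition gives $(\PP_{11})_t=\ii\pa^2\PP_{11}+\ii\PP_{11}\pa^2$, and the leading term forces $\PP_{11}=0$. Likewise $\PP_{22}=0$. Next, $(\PP_{12})_t=\ii[\pa^2,\PP_{12}]$. The leading coefficient of any solution is constant, so by iteration $\PP_{12}=h(\pa)$ has constant coefficients. The $(3,2)$ entry then satisfies
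\[
(\PP_{32})_t+\ii\PP_{32}\pa^2=2\,\pa\, r\,h(\pa).
\]
The homogeneous equation has only the zero solution, again by the leading term. Therefore
\[
\PP_{32}=-2\ii\,\Theta\,h(\pa),\qquad \Theta=\sum_{j\ge0}r^{(j)}\pa^{-j-1},
\]
as one checks from $\Theta_t+\ii\Theta\pa^2=\ii\,\pa\,r$.

The operator $\Theta$ is not rational. To see this, evaluate its coefficients on $r=\sum_{l=1}^de^{lx}$, which gives
\[
(\pa^j\Theta)_-=\sum_{l=1}^d(2l)^je^{lx}(\pa-l)^{-1}.
\]
At $x=0$, these series are linearly independent for $0\le j<d$, by the Vandermonde determinant. As $d$ is arbitrary, the minors in the proof of Lemma~\ref{LemMinors}, now taken over the differential polynomials in $r$, never all vanish.

If $h\neq0$, however, $\Theta=\frac{\ii}{2}\PP_{32}\PP_{12}^{-1}$ would be rational. Hence $\PP_{12}=\PP_{32}=0$, and $\PP_{21}=0$ by skew-adjointness. The equation for $\PP_{31}$ reduces to $(\PP_{31})_t=\ii\PP_{31}\pa^2$, so $\PP_{31}=0$. The first two rows of $\PP$ thus vanish, and $\PP$ cannot produce $q_t$.
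\end{proof}

\section{Completeness of the Lenard--Magri families}\label{SecDensities}
Let $\alpha\neq0$. The functionals $H_j$ of Section~\ref{SecWeak} are phase invariant, so they are polynomial conserved quantities in the original variables too, and the gauge transformation does not alter their linear and quadratic parts. For $j\ge0$, let $\int r\,g_j(\pa)q\,dx$ be the part of $H_j$ that is bilinear in $q$ and $r$. By Eq.~\eqref{RCH}, the linear part of the first component of $K_j$ has order exactly $j+1$. Since $K_j=\PP_*\delta H_j$, this linear part is $-(\alpha\pa+\frac{\ii}{2}\beta)g_j(\pa)q$ plus a multiple of $q$. Hence $\deg g_j=j$. We combine this with a resonance argument in the manner of Zakharov and Schulman \cite{ZS}.

\begin{theorem}\label{ThmComplete}
Let $\alpha\neq0$. Every conserved density of Eqs.~\eqref{YON} that has no explicit $x$ or $t$ and is analytic near $S=L=0$ is, modulo constants and total derivatives, a finite linear combination of the densities of the $H_j$, $j\ge-1$.
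\end{theorem}
\begin{proof}
We take $\gamma=0$ and use the symbolic representation \cite{MNW}. A polynomial functional of degrees $(a,b,c)$ in $(q,r,L)$ corresponds to a polynomial in $\xi_1,\dots,\xi_a$, $\eta_1,\dots,\eta_b$, $\ell_1,\dots,\ell_c$, symmetric in each group of variables and restricted to the hyperplane where their total sum is zero. The functional vanishes exactly when this symbol does. Differentiation along the linear part of the flow multiplies the symbol by $\ii\omega$, with $\omega=\sum\xi_i^2-\sum\eta_i^2$.

The form $\omega$ vanishes identically on the hyperplane only if $a=b=0$, or if $(a,b,c)$ is $(1,0,0)$, $(0,1,0)$ or $(1,1,0)$. Indeed, for $c>0$ the $\xi_i$ and $\eta_i$ are free, and for $c=0$ a non-degenerate quadratic form in three or more variables cannot vanish on a hyperplane.

Expand a conserved functional as $F=F_1+F_2+\dots$ by degree, with $F_1=\int(c_1q+c_2r+c_3L)\,dx$. The terms of type $(1,0,1)$ in $F_t=0$ give $\ii\xi^2\Phi(\xi)+c_1(\alpha\xi-\ii\beta)=0$, where $\Phi$ is a polynomial. Hence $c_1=0$, and similarly $c_2=0$. Since $\deg g_j=j$, we can subtract a finite combination of the $H_j$, $j\ge0$, to cancel the part of type $(1,1,0)$. We then subtract a multiple of $H_{-1}$ to cancel $F_1$.

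Suppose that what remains has a lowest nonzero term $F_d$, $d\ge2$. This term is conserved by the linear flow, so it depends only on $L$. Let $\Phi_d$ be its symbol. The terms of type $(1,1,d-1)$ in $F_t=0$ give
\[
\ii(\xi^2-\eta^2)\,\Phi+2d\,(\xi+\eta)\,\Phi_d(\xi+\eta,\ell_1,\dots,\ell_{d-1})=0
\]
for some polynomial $\Phi$. As $d\ge2$, the variables $\xi$ and $\eta$ are free on the hyperplane. Dividing by $\xi+\eta$ and then setting $\xi=\eta$, we find that $\Phi_d$ vanishes on its own hyperplane, a contradiction. Thus all the $F_d$ vanish, and the remaining density has zero variational derivative by analyticity.
\end{proof}

\section{Conclusions}\label{SecConclusions}
Away from $\alpha=\beta=0$, the rational Hamiltonian structures of the YON system form, in every gauge, a one-dimensional space over the field of rational functions of the recursion operator. The pairs of \cite{Liu} and \cite{CH} therefore belong to a single compatible family, and there is no rational structure outside it. For $\alpha\neq0$, the weakly nonlocal members are the polynomial multiples of $\PP_\gamma$. A local member exists in exactly two gauges, $\gamma=-3\alpha$ and $\gamma=\alpha$, where it is the current algebra bracket up to the sign of $L$. Neither a change of $\gamma$ nor the passage to gauge-invariant variables makes a second member local. The Lenard--Magri families account for all the autonomous conserved densities analytic at the origin, and at $\alpha=\beta=0$ no rational structure generates the flow.

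We have not considered operators that depend explicitly on time, nor densities that are singular at the origin. The multicomponent system also remains to be classified. There the leading symbol has repeated eigenvalues, and the diagonalisation of Section~\ref{SecRational} has to be replaced by a block diagonalisation.

\end{document}
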